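\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FO}{\mathbb{F}O}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\linf}{\ell^\infty}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\qtr}{qtr}
\DeclareMathOperator{\Pol}{Pol}

\title[The Gromov boundary of a free orthogonal quantum group]{A short proof that free orthogonal quantum groups have faithful boundary actions}
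\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalantar, Kasprzak, Skalski and Vergnioux proved that the action of a free orthogonal quantum group $\FO_Q$, $N\geq 3$, on its Gromov boundary is uniquely stationary for the nearest neighbour walk, is a boundary action, and is faithful. We give a short proof of this theorem for all $Q$. We show that the Poisson transform of \emph{every} state on the boundary is a section of the quotient map from the compactification, and the three assertions follow in a few lines each. The only computation is one application of Wenzl's recursion. The proof gives unique stationarity for every non-trivial random walk. We also derive the consequences for traces and KMS-states without constructing the Furstenberg boundary.
\end{abstract}

\maketitle

\section{Introduction}

Boundary actions became a tool for studying reduced group $C^*$-algebras through the articles \cite{KK} and \cite{BKKO}. Kalantar, Kasprzak, Skalski and Vergnioux \cite{KKSV} carried this method over to discrete quantum groups. They call an action a boundary action if all its Poisson transforms are completely isometric, and they show that a faithful boundary action forces uniqueness of the trace or, in the non-unimodular case, absence of KMS-states for the scaling group.

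Their paper culminates in the theorem that these hypotheses hold for the free orthogonal quantum groups $\FO_Q$ of \cite{VDW}. Let $N\geq3$, let $Q\in M_N(\CC)$ satisfy $Q\bar Q=\pm I_N$, and let $\sB_\infty$ be the Gromov boundary of $\FO_Q$ constructed by Vaes and Vergnioux \cite{VV}. The theorem says that
\begin{enumerate}
\item[(a)] the harmonic state is the only $\qtr_1$-stationary state on $\sB_\infty$ \cite[Theorem 7.2]{KKSV};
\item[(b)] the action of $\FO_Q$ on $\sB_\infty$ is a boundary action \cite[Corollary 7.3]{KKSV};
\item[(c)] this action is faithful \cite[Theorem 7.13]{KKSV}.
\end{enumerate}
In \cite{KKSV}, (a) is proved by a term-by-term comparison of two expansions, using approximate factorizations of Jones--Wenzl projections. Statement (b) is deduced from (a) and the description of the Poisson boundary in \cite{VV}. Statement (c) has a separate and longer proof, with six lemmas and an induction based on a higher weight Wenzl formula. We know of no other proof of these statements. Habbestad, Hataishi and Neshveyev \cite{HHN} treat $\sB_\infty$ as a boundary of the Drinfeld double, a condition which tests only the states invariant under the compact dual. Anderson-Sackaney and Vergnioux \cite{AV} extend the unique stationarity method to free unitary quantum groups.

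\bigskip

Here we obtain (a), (b) and (c) from a single fact: \emph{for every state $\nu$ on $\sB_\infty$ and every $x\in\sB_\infty$, the Poisson transform $\cP_\nu(x)$ has boundary value $x$.} Thus $\cP_\nu$ has a $*$-homomorphism as a left inverse, which is (b). The difference of two Poisson transforms vanishes at infinity, so a maximum principle gives uniqueness of the $\mu$-stationary state for every normal state $\mu$ other than the counit. This contains (a). Finally, an action that is not faithful admits such a $\mu$ for which all states are stationary, and (c) follows.

For a free group the analogous fact holds for non-atomic measures on the boundary. It fails for point masses, because a long word may cancel completely against a given infinite word. For $\FO_Q$ there is no such obstruction: a product vector undergoes $j$ cancellations with a probability that is exponentially small in $j$, uniformly in the vector.

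Several ingredients come from earlier work. The exponential bound just mentioned is the inequality behind Vergnioux's rapid decay theorem \cite{Ve07}; see \cite[Proposition 3.1]{BC} for $Q=I_N$. The constants in Lemma \ref{lem:contraction} were computed in \cite[Proposition 2.3]{Ve05}. Treating small and large cancellation separately is the strategy of \cite[Theorem 7.2]{KKSV}, and the ratio in \eqref{eq:ratio} below is the one estimated in \cite[Lemma 7.1]{KKSV}. The reduction of faithfulness to the support of the counit, and the computations in Section \ref{sec:trace}, also follow \cite{KKSV}. We prove all that we need of these results. Our contributions are the boundary value theorem for arbitrary states, its proof by an exact identity between compressions, and the deduction of faithfulness from unique stationarity. From \cite{VV} we take only the construction of the algebra, the action and the state that occur in (a)--(c).

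\bigskip

Statements (b), (a) and (c) are contained in Theorems \ref{thm:boundary}, \ref{thm:stationary} and \ref{thm:faithful} respectively. Theorem \ref{thm:trace} and Corollary \ref{cor:trace} recover \cite[Theorem 5.3 and Corollary 7.14]{KKSV}. The other general results of \cite{KKSV}, on relative amenability, the universal boundary and crossed products, are neither used nor reproved.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:cancel} contains the estimates on tensor products, and Section \ref{sec:boundary} the proof of the main theorem. Traces and KMS-states are treated in Section \ref{sec:trace}, and Section \ref{sec:questions} records a question.

\section{Preliminaries}\label{sec:prelim}

For a unit vector $\xi$ we write $\omega_\xi=\langle\xi,\,\cdot\;\xi\rangle$. Our reference for compact quantum groups and their duals is \cite{NT}.

\subsection{Discrete quantum groups and their actions}

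Let $\Gamma$ be a discrete quantum group. Then $\linf(\Gamma)=\prod_\gamma B(\Hil_\gamma)$, where $\gamma$ runs over the irreducible representations of the compact dual, and $c_0(\Gamma)$ is the corresponding $c_0$-sum. An element $b=(b_\gamma)$ of $\linf(\Gamma)$ acts on every finite-dimensional representation, as $b_\gamma$ on each irreducible subspace of type $\gamma$. On a tensor product of two representations this action is that of the coproduct $\Delta(b)$. We denote the counit by $\ep$ and its support, the block of the trivial representation, by $p_0$.

Let $\alpha:\sA\to M(c_0(\Gamma)\ot\sA)$ be an action on a unital $C^*$-algebra. Thus $\alpha$ is a unital $*$-homomorphism with $(\Delta\ot\id)\alpha=(\id\ot\alpha)\alpha$ and $(\ep\ot\id)\alpha=\id$. For a state $\nu$ on $\sA$ and a normal state $\mu$ on $\linf(\Gamma)$ put
\[
\cP_\nu=(\id\ot\nu)\alpha:\sA\to\linf(\Gamma),\qquad \mu*\nu=\mu\circ\cP_\nu .
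\]
The \emph{Poisson transform} $\cP_\nu$ is unital and completely positive (ucp), and
\begin{equation}\label{eq:poisson}
\ep\circ\cP_\nu=\nu,\qquad (\id\ot\mu)\Delta\circ\cP_\nu=\cP_{\mu*\nu}.
\end{equation}

\begin{defn}[\cite{KKSV}]
A state $\nu$ is \emph{$\mu$-stationary} if $\mu*\nu=\nu$. The action is a \emph{boundary action} if $\cP_\nu$ is completely isometric for every state $\nu$. It is \emph{faithful} if the ranges of all the maps $\cP_\nu$ together generate $\linf(\Gamma)$ as a von Neumann algebra.
\end{defn}

\subsection{Free orthogonal quantum groups}

Fix $N\geq3$ and $Q\in M_N(\CC)$ with $Q\bar Q=\pm I_N$. The discrete quantum group $\FO_Q$ is the dual of $O_Q^+$. Let $\Hil_1=\CC^N$ be the fundamental representation. The vector $t=\sum_ie_i\ot Qe_i\in\Hil_1\ot\Hil_1$ is invariant, and
\begin{equation}\label{eq:zigzag}
(t^*\ot\id)(\id\ot t)=\pm\id=(\id\ot t^*)(t\ot\id).
\end{equation}
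Define $d$, $\rho$ and $q\in(0,1]$ by
\[
d=\|t\|^2=\Tr(Q^*Q)=q+q^{-1},\qquad \rho=\|Q\|^2 .
\]
Since $Q^{-1}=\pm\bar Q$, the eigenvalue list of $Q^*Q$ is invariant under inversion. Removing $\rho$ and $\rho^{-1}$ from it leaves $N-2\geq1$ positive numbers with product $1$, so $d\geq\rho+\rho^{-1}+1\geq3$. Hence $q<1/2$ and
\begin{equation}\label{eq:rho}
q^{-1}-q=d-2q>\rho,\qquad\text{in particular}\quad q\rho<1 .
\end{equation}

Let $\Hil_n\subset\Hil_1^{\ot n}$ be the subspace annihilated by $t^*$ on every pair of adjacent legs, with $\Hil_0=\CC$, and let $P_n$ be the orthogonal projection onto it. By \cite{Ba}, the $\Hil_n$ form a complete list of the irreducible representations, and
\begin{equation}\label{eq:fusion}
\Hil_n\ot\Hil_r=\bigoplus_{j=0}^{\min(n,r)}\Kil^j_{n,r},\qquad \Kil^j_{n,r}\simeq\Hil_{n+r-2j},\qquad \Kil^0_{n,r}=\Hil_{n+r}.
\end{equation}
We think of $j$ as the number of cancellations. Write $E_i$ for the operator $tt^*$ acting on legs $i,i+1$. Wenzl's recursion \cite{We} and its mirror image read
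\begin{equation}\label{eq:wenzl}
\begin{aligned}
P_n&=(P_{n-1}\ot\id)(1-a_nE_{n-1})(P_{n-1}\ot\id)\\
&=(\id\ot P_{n-1})(1-a_nE_1)(\id\ot P_{n-1}),
\end{aligned}
\qquad\quad a_n=q\,\frac{1-q^{2n-2}}{1-q^{2n}} .
\end{equation}
Note that $a_1=0$, that $0\leq a_n\leq q$, and that $a_n\to q$.

\subsection{The Gromov boundary}

We abbreviate $\linf=\linf(\FO_Q)$ and $c_0=c_0(\FO_Q)$, and let $\pi:\linf\to\linf/c_0$ be the quotient map, so that $\|\pi(b)\|=\limsup_n\|b_n\|$. Let $\sB_0$ be the self-adjoint subspace consisting of those $b\in\linf$ for which there is a $k$ with
\begin{equation}\label{eq:cylinder}
b_s=P_s(b_k\ot\id)P_s\qquad\text{for all } s\geq k .
\end{equation}
By \cite[Propositions 3.4 and 3.6]{VV}, the norm closure $\sB$ of $\sB_0$ is a unital $C^*$-algebra containing $c_0$, and $\Delta(\sB)\subset M(c_0\ot\sB)$. The \emph{Gromov boundary} is $\sB_\infty=\pi(\sB)$, with the action $\beta$ given by $\beta\circ\pi=(\id\ot\pi)\Delta$.

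Let $\qtr_n$ be the restriction to $B(\Hil_n)$ of $\Tr(F_1^{\ot n}\,\cdot\,)$, normalized to be a state, where $F_1={}^t(Q^*Q)$. The \emph{harmonic state} is $\omega_\infty(\pi(b))=\lim_n\qtr_n(b_n)$, and it equals $\qtr_k(b_k)$ if \eqref{eq:cylinder} holds \cite[Proposition 5.5]{VV}. It is $\qtr_1$-stationary, because $(\qtr_1\ot\qtr_r)\Delta$ is a convex combination of $\qtr_{r-1}$ and $\qtr_{r+1}$.

We shall use that $\sB_\infty\neq\CC$. To see this, choose a unit vector $v$ with $t^*(v\ot v)=0$, which is possible since a complex quadratic form in $N\geq2$ variables has a non-trivial zero. Then $v^{\ot s}\in\Hil_s$ for all $s$. If $b$ is given by \eqref{eq:cylinder} with $k=1$ and $b_1=vv^*$, then $\|\pi(b)\|=1$, whereas $\omega_\infty(\pi(b))=\qtr_1(vv^*)\in(0,1)$.

\section{Cancellation in tensor products}\label{sec:cancel}

For $n,r\geq1$, contracting the two middle legs gives an intertwiner
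\[
c=\id\ot t^*\ot\id:\Hil_n\ot\Hil_r\to\Hil_{n-1}\ot\Hil_{r-1}.
\]
By \eqref{eq:fusion} and Schur's lemma, $c$ vanishes on $\Kil^0_{n,r}$, and for $j\geq1$ it restricts to a scalar multiple of a unitary $\Kil^j_{n,r}\to\Kil^{j-1}_{n-1,r-1}$. Let $\lambda_{n,r}(j)$ be the squared norm of this restriction, and put $\lambda_{n,r}(0)=0$ for all $n,r\geq0$.

\begin{lem}\label{lem:contraction}
We have $\lambda_{n,r}(j)\geq q^{-1}(1-q^{2j})$. For fixed $j$, the left side tends to the right side as $n,r\to\infty$.
\end{lem}

\begin{proof}
Let $j\geq1$, let $v\in\Kil^{j-1}_{n-1,r-1}$ be a unit vector, and let $w=(\id\ot t\ot\id)v$, with $t$ inserted in legs $n,n+1$. Then $c^*v=(P_n\ot P_r)w$, and $w$ is fixed by $P_{n-1}\ot\id\ot\id\ot P_{r-1}$. So \eqref{eq:wenzl} gives
\[
\lambda_{n,r}(j)=\|c^*v\|^2=\langle w,(1-a_nE_{n-1})(1-a_rE_{n+1})w\rangle .
\]
We have $\|w\|^2=d$. By \eqref{eq:zigzag}, applying $t^*$ to legs $n-1,n$ of $w$ gives $\pm v$, applying it to legs $n+1,n+2$ gives $\pm v$, and doing both gives $\pm cv$. Therefore
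\[
\lambda_{n,r}(j)=d-a_n-a_r+a_na_r\,\lambda_{n-1,r-1}(j-1).
\]
(If $n$ or $r$ is $1$, the terms containing $a_1=0$ are simply absent.) In terms of $u=1-q\lambda$ this reads
\[
u_{n,r}(j)=a_na_r\,u_{n-1,r-1}(j-1)-(q-a_n)(q-a_r),\qquad u_{n,r}(0)=1 .
\]
Since $0\leq a_n\leq q$ and $a_n\to q$, induction on $j$ gives $u_{n,r}(j)\leq q^{2j}$ and $u_{n,r}(j)\to q^{2j}$.
\end{proof}

Now contract $j\leq\min(n,r)$ times. The resulting intertwiner $c^j$ vanishes on $\Kil^i_{n,r}$ for $i<j$, and
\begin{equation}\label{eq:Lambda}
\|c^jv\|^2=\Lambda_{n,r}(j)\|v\|^2\quad(v\in\Kil^j_{n,r}),\qquad
\Lambda_{n,r}(j)=\prod_{i=0}^{j-1}\lambda_{n-i,r-i}(j-i).
\end{equation}
Put $C=\prod_{i\geq1}(1-q^{2i})^{-1}<\infty$. By the lemma, $\Lambda_{n,r}(j)\geq C^{-1}q^{-j}$, and for fixed $j$ the numbers $\Lambda_{n,r}(j)$ have a finite non-zero limit as $n,r\to\infty$.

\begin{lem}\label{lem:product}
Let $\xi\in\Hil_n$ and $\eta\in\Hil_r$ be unit vectors, and write $\zeta=\xi\ot\eta=\sum_j\zeta_j$ with $\zeta_j\in\Kil^j_{n,r}$. Then $\|\zeta_j\|^2\leq C(q\rho)^j$ for all $j$, and $\zeta_0\neq0$.
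\end{lem}

\begin{proof}
We have $c^j=\id\ot t_j^*\ot\id$, where $t_j\in\Hil_1^{\ot j}\ot\Hil_1^{\ot j}$ consists of $j$ nested copies of $t$. The Schmidt coefficients of $t$ are the singular values of $Q$. Hence $t_j=\sum_ms_mf_m\ot g_m$, with orthonormal bases $(f_m)$, $(g_m)$ of $\Hil_1^{\ot j}$ and $0\leq s_m\leq\rho^{j/2}$. Writing $\xi=\sum_m\xi_m\ot f_m$ and $\eta=\sum_mg_m\ot\eta_m$, we get
\[
\|c^j\zeta\|=\Big\|\sum_ms_m\,\xi_m\ot\eta_m\Big\|\leq\rho^{j/2}\sum_m\|\xi_m\|\|\eta_m\|\leq\rho^{j/2}.
\]
For fixed $j$ the vectors $c^j\zeta_i$ are mutually orthogonal, as they lie in different isotypic components. Thus $\rho^j\geq\|c^j\zeta_j\|^2\geq C^{-1}q^{-j}\|\zeta_j\|^2$. If $\zeta_0=0$, then $n,r\geq1$ and
\[
\rho\geq\|c\zeta\|^2=\sum_{i\geq1}\lambda_{n,r}(i)\|\zeta_i\|^2\geq q^{-1}-q,
\]
which contradicts \eqref{eq:rho}.
\end{proof}

The next result says that multiplying a long word on the right does not change its beginning.

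\begin{prop}\label{prop:key}
For $b\in\sB_0$ put
\[
\delta_{n,r}(b)=\sup\big|(\omega_\xi\ot\omega_\eta)\Delta(b)-\omega_\xi(b)\big|,
\]
the supremum being over all unit vectors $\xi\in\Hil_n$ and $\eta\in\Hil_r$. Then $\delta_{n,r}(b)\to0$ as $n,r\to\infty$.
\end{prop}

\begin{proof}
Let $k$ be as in \eqref{eq:cylinder} and let $n\geq k$. We work in the representation
\[
\Hil_k\ot\Hil_{n-k}\ot\Hil_r=\bigoplus_i\Hil_k\ot\Kil^i_{n-k,r},
\]
which contains $\Hil_n\ot\Hil_r$. Let $D$ be the action of $b$ on this representation minus $b_k\ot\id\ot\id$. Then $\|D\|\leq2\|b\|$, and for $\zeta=\xi\ot\eta$ we have
\[
\langle\zeta,D\zeta\rangle=(\omega_\xi\ot\omega_\eta)\Delta(b)-\omega_\xi(b).
\]
Let $\sL^i\simeq\Hil_{n+r-2i}$ be the highest irreducible component of $\Hil_k\ot\Kil^i_{n-k,r}$, and let $\Pi$ be the projection onto $\bigoplus_i\sL^i$. It is an intertwiner.

We claim that $\Pi D\Pi=0$. Indeed, $D$ preserves each summand $\Hil_k\ot\Kil^i_{n-k,r}$. Identify $\Kil^i_{n-k,r}$ with $\Hil_s$, $s=n-k+r-2i$, by a unitary intertwiner. Then $\sL^i$ becomes $\Hil_{k+s}\subset\Hil_k\ot\Hil_s$, and the compression of $D$ to it is $b_{k+s}-P_{k+s}(b_k\ot\id)P_{k+s}=0$. Consequently
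\begin{equation}\label{eq:reduce}
|\langle\zeta,D\zeta\rangle|\leq4\|b\|\,\|(1-\Pi)\zeta\| .
\end{equation}

Next take $j\leq\min(n-k,r)$ and $v\in\Kil^j_{n,r}$. Write $v=\sum_iv_i$ with $v_i\in\Hil_k\ot\Kil^i_{n-k,r}$. Each $v_i$ lies in the isotypic component of type $n+r-2j$, and the highest type in the $i$-th summand is $n+r-2i$. So $v_i=0$ for $i>j$, while $v_j\in\sL^j$ and $v_i\perp\sL^i$ for $i<j$. Thus $\Pi v=v_j$. The map $c^j$ does not involve the first $k$ legs, so it kills $v_i$ for $i<j$, and $c^jv=(\id\ot c^j)v_j$. Computing the norms of both sides by \eqref{eq:Lambda}, we find
\begin{equation}\label{eq:ratio}
\|\Pi v\|^2=\frac{\Lambda_{n,r}(j)}{\Lambda_{n-k,r}(j)}\,\|v\|^2 .
\end{equation}

The vectors $(1-\Pi)\zeta_j$ lie in different isotypic components. By \eqref{eq:ratio} and Lemma \ref{lem:product}, for any $M\leq\min(n-k,r)$,
\[
\|(1-\Pi)\zeta\|^2=\sum_j\|(1-\Pi)\zeta_j\|^2\leq\sum_{j\leq M}\Big(1-\frac{\Lambda_{n,r}(j)}{\Lambda_{n-k,r}(j)}\Big)+C\sum_{j>M}(q\rho)^j .
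\]
The right side does not depend on $\xi$ or $\eta$. For fixed $M$ its first sum tends to $0$ as $n,r\to\infty$, and its second sum tends to $0$ as $M\to\infty$ by \eqref{eq:rho}. In view of \eqref{eq:reduce}, this proves the proposition.
\end{proof}

\section{Boundary actions of free orthogonal quantum groups}\label{sec:boundary}

Throughout this section $N\geq3$ and $Q\in M_N(\CC)$ is any matrix with $Q\bar Q=\pm I_N$.

\subsection{The boundary property}

\begin{thm}\label{thm:boundary}
For every state $\nu$ on $\sB_\infty$ we have $\pi\circ\cP_\nu=\id_{\sB_\infty}$. In particular, the action of $\FO_Q$ on $\sB_\infty$ is a boundary action.
\end{thm}

\begin{proof}
By linearity and density it is enough to show that $f=\cP_\nu(\pi(b))-b$ belongs to $c_0$ for self-adjoint $b\in\sB_0$. Given a unit vector $\xi\in\Hil_n$, consider the self-adjoint element
\[
y=(\omega_\xi\ot\id)\Delta(b)-\omega_\xi(b)1\in\sB .
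\]
Then $\|y_r\|\leq\delta_{n,r}(b)$ and $\omega_\xi(f)=\nu(\pi(y))$. Hence $|\omega_\xi(f)|\leq\|\pi(y)\|\leq\limsup_r\delta_{n,r}(b)$. As $f$ is self-adjoint, $\|f_n\|\leq\limsup_r\delta_{n,r}(b)$, which tends to $0$ by Proposition \ref{prop:key}.

Both $\cP_\nu$ and its left inverse $\pi$ are completely contractive, so $\cP_\nu$ is completely isometric.
\end{proof}

\subsection{Unique stationarity}

\begin{thm}\label{thm:stationary}
For every normal state $\mu\neq\ep$ on $\linf(\FO_Q)$ there is exactly one $\mu$-stationary state on $\sB_\infty$. For $\mu=\qtr_1$ it is $\omega_\infty$.
\end{thm}

\begin{proof}
The map $\nu\mapsto\mu*\nu$ is affine and weak$^*$ continuous on the state space, so it has a fixed point. Let $\nu$ and $\nu'$ be two fixed points, let $x\in\sB_\infty$ be self-adjoint, and put $f=\cP_\nu(x)-\cP_{\nu'}(x)$. By Theorem \ref{thm:boundary} and \eqref{eq:poisson},
\[
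f\in c_0,\qquad(\id\ot\mu)\Delta(f)=f,\qquad\ep(f)=\nu(x)-\nu'(x).
\]
It suffices to show that $f=0$.

Suppose not. After multiplying $x$ by a real number we may assume that $f\leq1$ and that $1$ is an eigenvalue of some $f_n$. Since $f\in c_0$, there is a largest such $n$. Let $\xi\in\Hil_n$ be a unit vector with $f_n\xi=\xi$. Since $\mu\neq\ep$, there are $r\geq1$, a unit vector $\eta\in\Hil_r$ and $\theta>0$ with $\mu\geq\theta\omega_\eta$. Let $\zeta_0$ be the component of $\xi\ot\eta$ in $\Hil_{n+r}$. Then
\[
0=\omega_\xi(1-f)=(\omega_\xi\ot\mu)\Delta(1-f)\geq\theta\,(\omega_\xi\ot\omega_\eta)\Delta(1-f)\geq\theta\,\langle\zeta_0,(1-f_{n+r})\zeta_0\rangle .
\]
But $\zeta_0\neq0$ by Lemma \ref{lem:product}, and $1-f_{n+r}$ is positive and invertible by the choice of $n$. This is a contradiction.
\end{proof}

\subsection{Faithfulness}

\begin{thm}\label{thm:faithful}
The action of $\FO_Q$ on $\sB_\infty$ is faithful.
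\end{thm}

\begin{proof}
Let $\sN\subset\linf$ be the von Neumann algebra generated by the ranges of the Poisson transforms. Let $e\in\sN$ be the support projection of the normal character $\ep|_{\sN}$. Thus $e\geq p_0$, and $ye=\ep(y)e$ for all $y\in\sN$.

Suppose that $e\neq p_0$, and choose a unit vector $\eta\in e\Hil_r$ with $r\geq1$. The state $\omega_\eta\neq\ep$ agrees with $\ep$ on $\sN$. So every state $\nu$ on $\sB_\infty$ satisfies
\[
\omega_\eta*\nu=\omega_\eta\circ\cP_\nu=\ep\circ\cP_\nu=\nu .
\]
As $\sB_\infty\neq\CC$, this contradicts Theorem \ref{thm:stationary}. Hence $p_0=e\in\sN$.

By \eqref{eq:poisson}, $\Delta$ maps the generators of $\sN$, and therefore all of $\sN$, into $\sN\,\bar\ot\,\linf$. In particular, $\sN$ contains $(\id\ot\varphi)\Delta(p_0)$ for every $\varphi\in B(\Hil_n)^*$. The part of $\Delta(p_0)$ whose second leg is in $B(\Hil_n)$ is the projection onto the invariant vector of $\Hil_n\ot\Hil_n$. By the conjugate equations this vector has full Schmidt rank, so the slices exhaust $B(\Hil_n)$. Thus $\sN=\linf$.
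\end{proof}

\section{Traces and KMS-states}\label{sec:trace}

Let $\Gamma$ be any discrete quantum group. Denote by $h$ the Haar state of $C^*_r(\Gamma)$, and by $W\in M(c_0(\Gamma)\ot C^*_r(\Gamma))$ the direct sum of the irreducible representations of the dual. A state $\tau$ on $C_r^*(\Gamma)$ is \emph{$\Gamma$-invariant} if
\[
(\id\ot\tau)(W^*(1\ot y)W)=\tau(y)1\qquad(y\in C^*_r(\Gamma)).
\]
For an action $\alpha$ on a unital $C^*$-algebra $\sA$, the reduced crossed product $\Gamma\ltimes_r\sA$ contains unital copies of $\sA$ and $C^*_r(\Gamma)$, and $W^*(1\ot a)W=\alpha(a)$ for $a\in\sA$.

The following is \cite[Theorem 5.3]{KKSV}. We keep the multiplicative domain argument of that paper, but replace the injectivity and rigidity of the Furstenberg boundary by Arveson's extension theorem. See \cite{Pa} for the facts used about ucp maps.

\begin{thm}\label{thm:trace}
Suppose that $\Gamma$ has a faithful boundary action $\alpha$ on $\sA$. If $\Gamma$ is unimodular, then $h$ is the only tracial state on $C^*_r(\Gamma)$. Otherwise $C^*_r(\Gamma)$ has no $\Gamma$-invariant state, and no KMS-state for the scaling group at inverse temperature $1$.
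\end{thm}

\begin{proof}
We first show that an invariant state $\tau$ must equal $h$. Extend $\tau$ to a state $\varphi$ on $\Gamma\ltimes_r\sA$ and put $\nu=\varphi|_{\sA}$. The ucp map
\[
\Psi:\Gamma\ltimes_r\sA\to\linf(\Gamma),\qquad\Psi(z)=(\id\ot\varphi)(W^*(1\ot z)W),
\]
equals $\tau(\cdot)1$ on $C^*_r(\Gamma)$ and $\cP_\nu$ on $\sA$. Represent $\sA\subset B(\Kil)$ unitally. Since $\cP_\nu$ is a unital complete isometry, its inverse extends to a ucp map $\Theta:\linf(\Gamma)\to B(\Kil)$. Then $\Phi=\Theta\circ\Psi$ is the identity on $\sA$, hence an $\sA$-bimodule map, and it equals $\tau(\cdot)1$ on $C^*_r(\Gamma)$. Put $w=(\id\ot\tau)(W)$. Applying $\id\ot\Phi$ to each block of the equation $(1\ot a)W=W\alpha(a)$ gives
\[
w\ot a=(w\ot1)\alpha(a)\qquad(a\in\sA).
\]
Slicing with an arbitrary state $\nu'$ on $\sA$, we obtain $wy=\ep(y)w$ for $y=\cP_{\nu'}(a)$. By faithfulness this holds for all $y\in\linf(\Gamma)$. Taking $y=p_0$ gives $w=wp_0=p_0$. So $\tau$ vanishes on the coefficients of all non-trivial irreducible representations, that is, $\tau=h$.

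It remains to relate invariance to the KMS condition. Let $u=(u_{ij})$ be a block of $W$. We use the coproduct on the Hopf $*$-algebra $\Pol(\hat\Gamma)$ for which $u$ is a representation, so that the antipode satisfies $S(u_{ij})=u_{ji}^*$. Applying $S$ to $uu^*=1$ gives
\begin{equation}\label{eq:antipode}
\sum_kS^2(u_{kj})u_{ki}^*=\delta_{ij}1 .
\end{equation}
Suppose that a state $\tau$ and a linear map $\sigma$ on $\Pol(\hat\Gamma)$ satisfy $\tau(yz)=\tau(\sigma(z)y)$ for all $y\in C^*_r(\Gamma)$ and $z\in\Pol(\hat\Gamma)$. Then
\begin{equation}\label{eq:kms}
\sum_k\tau(u_{ki}^*\,y\,u_{kj})=\tau\Big(\sum_k\sigma(u_{kj})u_{ki}^*\,y\Big).
\end{equation}
For a KMS-state of the scaling group at inverse temperature $1$ we can take $\sigma=S^2$. (The opposite sign convention gives $S^{-2}$. Composition with the unitary antipode exchanges the two classes of states, so the choice does not affect the theorem.) By \eqref{eq:antipode} and \eqref{eq:kms}, such a state is invariant, and hence equals $h$. In the unimodular case $S^2=\id$ and $h$ is a trace, which proves the first assertion.

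Finally, suppose that $h$ is invariant. We show that $\Gamma$ is unimodular, which proves the second assertion. By \cite[Chapter 1]{NT}, \eqref{eq:kms} holds for $\tau=h$ with $(\id\ot\sigma)(u)=F^{-1}uF^{-1}$, whereas $(\id\ot S^2)(u)=FuF^{-1}$. Here $F$ is the positive Woronowicz matrix of $u$. Since $h$ is invariant and faithful, \eqref{eq:kms} gives $\sum_k\sigma(u_{kj})u_{ki}^*=\delta_{ij}1$. The matrix $(u_{ki}^*)_{k,i}$ is invertible, so comparison with \eqref{eq:antipode} yields $F^{-1}uF^{-1}=FuF^{-1}$. Thus $F=1$ for every $u$, as required.
\end{proof}

The quantum group $\FO_Q$ is unimodular exactly when $F_1=I_N$, that is, when $Q$ is unitary. Theorems \ref{thm:boundary}, \ref{thm:faithful} and \ref{thm:trace} therefore give the following.

\begin{cor}\label{cor:trace}
Let $N\geq3$ and $Q\bar Q=\pm I_N$. For unitary $Q$, the Haar state is the unique tracial state on $C^*_r(\FO_Q)$. For non-unitary $Q$, the scaling group of $C^*_r(\FO_Q)$ has no KMS-state at inverse temperature $1$.
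\end{cor}

\section{An open question}\label{sec:questions}

Simplicity of $C^*_r(\FO_Q)$ is proved in \cite{VV} under the extra assumption $8\|Q\|^8\leq3\Tr(Q^*Q)$. Our arguments need only \eqref{eq:rho}, which holds whenever $N\geq3$. This suggests the following question, which we do not answer here.

\begin{quest}
Can Theorem \ref{thm:boundary} be used to prove that $C^*_r(\FO_Q)$ is simple for all $N\geq3$ and all $Q$ with $Q\bar Q=\pm I_N$?
\end{quest}

\end{document}
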